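# The Proportion of Critical Zeros for Sections of the Approximate Functional Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\zeta_N(s)=\sum_{m\le N}m^{-s}+\chi(s)\sum_{m\le N}m^{s-1}$. For $N=T^\theta$ with $0<\theta<1$ and $\theta\ne\frac12$, we prove that the proportion of zeros of $\zeta_N$ with $T<\Im s\le 2T$ that lie on the critical line tends to $|1-2\theta|$. There is a transition at the Riemann–Siegel length. If $|\log(N^2/T)|=(\log T)^\alpha$ with $0<\alpha<1$, then a proportion $1-\frac1\pi\arccos\sqrt\alpha$ of the zeros lie at distance of order $\sqrt{\log\log T}/\log T$ from the line, and the others lie closer. These results are unconditional. Under the Riemann hypothesis and the pair correlation conjecture, almost all of the closer zeros are on the line.

## 1. Introduction

The approximate functional equation represents the Riemann zeta function by two Dirichlet polynomials. Put
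$$F_N(s)=\sum_{m\le N}m^{-s},\qquad \chi(s)=\pi^{s-\frac12}\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)},$$
and define the *section*
$$\zeta_N(s)=F_N(s)+\chi(s)F_N(1-s).$$
It satisfies $\zeta_N(s)=\chi(s)\zeta_N(1-s)$, and its non-real zeros are symmetric under $s\mapsto1-\bar s$. At the Riemann–Siegel length $N=\sqrt{t/2\pi}$ one has $\zeta_N(\frac12+it)=\zeta(\frac12+it)+O(t^{-1/4})$.

Spira [Sp] proved in 1966 that all sufficiently high zeros of $\zeta_1$ and $\zeta_2$ are on the critical line. Let $\varrho(N,T)$ be the proportion of the zeros of $\zeta_N$ with $T<\Im s\le2T$ that are on this line. Gonek and Montgomery [GM] proved that $\varrho(N,T)\to1$ when $N=T^{o(1)}$. This left open the value of the proportion when $N$ is a power of $T$. To our knowledge no upper bound less than $1$ was known in that range.

We suppose throughout that $N=N(T)$, that $H=|\log(2\pi N^2/T)|$, and that
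$$\frac{\log N}{\log T}\to\theta\in(0,1),\qquad \frac{\log H}{\log\log T}\to\alpha\in(0,1]\qquad(T\to\infty).\tag{1.1}$$
If $\theta\neq\frac12$, the second condition is automatic, with $\alpha=1$. We write
$$L=\log T,\qquad \ell=\log L,\qquad \lambda=\sqrt{\ell/2}.$$

**Theorem 1.** *If $\theta\ne\frac12$, then $\varrho(N,T)\to|1-2\theta|$. The limit is the same if only simple zeros on the line are counted.*

Thus the proportion falls to zero as $\theta$ approaches $\frac12$ from either side. By contrast, more than two thirds of the zeros of $\zeta$ itself are on the line [AF].

The next result describes the transition at $\theta=\frac12$. Call a zero of $\zeta$ *$\epsilon$-isolated* if it is simple, lies on the critical line, and has no other zero within distance $\epsilon/L$. Let $\kappa_\epsilon$ be the lower limit of the proportion of such zeros among those with $T<\Im s\le 2T$, and let $\kappa=\lim_{\epsilon\to0}\kappa_\epsilon$. The Riemann hypothesis and the pair correlation conjecture together give $\kappa=1$.

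**Theorem 2.** *Let $\theta=\frac12$.*

*(1) The proportion of zeros of $\zeta_N$ with $T<\Im s\le2T$ that satisfy $|\Re s-\frac12|\le\epsilon\lambda/L$ tends to $\frac1\pi\arccos\sqrt\alpha$, as $T\to\infty$ and then $\epsilon\to0$.*

*(2) One has*
$$\frac1\pi\arccos\sqrt\alpha-(1-\kappa)\le\liminf\varrho(N,T)\le\limsup\varrho(N,T)\le\frac1\pi\arccos\sqrt\alpha .$$

For example, let $N=\sqrt T\exp(-\sqrt{\log T})$. The mean square of $\zeta_N-\zeta$ on the critical line is then of smaller order than that of $\zeta$. Nevertheless, asymptotically at least three quarters of the zeros of $\zeta_N$ are off the line.

Both theorems come from a limit law for the error $\zeta_N-\zeta$. Let $B$ be standard Brownian motion and $M=\max_{0\le u\le\alpha}B(u)$.

**Theorem 3.** *For $t$ uniform in $[T,2T]$, the pair*
$$\Big(\lambda^{-1}\log|\zeta(\tfrac12+it)|,\ \lambda^{-1}\log|(\zeta_N-\zeta)(\tfrac12+it)|\Big)$$
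*converges in law to $(B(1),M)$.*

The first coordinate is Selberg's central limit theorem.

The mechanism is the following. The sharp cutoff at $N$ produces an edge sum, whose size is that of the *largest* of a range of partial Euler products. The size of $\zeta$ is that of the *last* partial Euler product. Where the edge sum is larger, $\zeta_N$ is close to a sum of two exponentials. For $\theta\ne\frac12$ their moduli agree only on the critical line, and they give zeros of relative density $|1-2\theta|$ there. The remaining zeros move out to where $\zeta$ takes over.

The main difficulty is to bound the edge sum from below for almost all $t$, with only four moments of $\zeta$ available. We split the sum into blocks, show that many blocks are large, and use translation in $t$ to rule out cancellation between them.

Several ideas come from earlier work. Harper [H1] linked sums of random multiplicative functions to critical multiplicative chaos by conditioning on small primes. In [H2] he obtained lower bounds for low moments of character sums below the square-root length, by placing a barrier inside a Perron integral and computing fourth moments. Our cutoff $\omega$ in §3 plays the role of that barrier. Partial Euler products govern the weighted random sums studied by Gerspach [G] and Hardy [Ha]. Locating zeros by deciding which of two terms dominates is the method of Bombieri and Hejhal [BH]; see also Lester [Le] and Lamzouri [La]. The results of [GM] were extended to cusp forms in [LRZ], and the zeros of $F_N$ itself are studied in [GL] and [D].

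In §2 we prove a mean value theorem, and in §3 we use it to prove a local form of Theorem 3. In §4 we find the limiting distribution of the real parts of the zeros and deduce Theorems 1 and 2. In §5 we note what remains open. The appendix proves an approximation lemma.

## 2. Proof of Theorem 3: Mean Values

Fix a smooth $\Phi\ge0$ of integral $1$ with compact support in $(1,2)$. The symbols $\mathbb P_T,\mathbb E_T$ refer to a random $t$ with density $\Phi(t/T)/T$, and $s_0=\frac12+it$. A quantity is *negligible* if it is smaller than every fixed power of $1/L$. "With high probability" means with probability tending to $1$. We write $O_{\mathbb P}$ for a bound in probability.

Let $C_0\ge10$ be the absolute constant of Lemma 1 below, and set
$$n=\lfloor\ell-C_0\log\ell\rfloor,\qquad y_j=\exp(e^j),\qquad y=y_n,$$
$$c_y=\prod_{p\le y}(1-p^{-1})\asymp e^{-n},\qquad \zeta_y(s)=\zeta(s)\prod_{p\le y}(1-p^{-s}).$$
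Let $f(p)$, for $p\le y$, be independent and uniform on the unit circle, and extend $f$ completely multiplicatively. The symbols $\mathbb P,\mathbb E,\|\cdot\|_r$ refer to this model. A function of $f$ is also regarded as a function of $t$, by putting $f(p)=p^{-it}$. Define
$$P(z)=\prod_{p\le y}\big(1-f(p)p^{-\frac12-z}\big)^{-1},\qquad S_j=\Re\sum_{p\le y_j}\frac{f(p)}{\sqrt p},\qquad \Pi_{J,J'}=\sum_{j=J}^{J'}e^{S_j}.$$
For any $g(z)$ write $g^*(z)=\overline{g(-\bar z)}$. Computing prime by prime and using Mertens' estimates gives, for $j\le n$ and real $v$,
$$c_y\,\mathbb E\big[e^{-2S_j}|P(iv)|^2\big]\ll e^{-j}(1+e^j|v|)^4.\tag{2.1}$$
Likewise $\mathbb E[e^{-2S_n}|P(z)|^2]\ll1$ for $|z|\le1/\log y$. For fixed $r$ we have $\|P(z)\|_r\le L^{O(1)}$ when $|\Re z|\le1/\log y$.

A polynomial $q=\sum c_{h,k}f(h)\overline{f(k)}$, summed over coprime $h,k$, is *short* if $hk\le T^{1/\ell^2}$ throughout and $\|q\|_2\le L^{O(1)}$. In that case $\sum|c_{h,k}|\le T^{O(1/\ell^2)}$, and termwise integration gives
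$$\mathbb E_Tq=\mathbb Eq+O(T^{-1/2}).\tag{2.2}$$
It follows that $B_T(u)=S_{\lfloor un\rfloor}/\lambda$, for $0\le u\le1$, converges in law to Brownian motion under both $\mathbb P$ and $\mathbb P_T$. Indeed its joint moments converge, and tightness follows from $\mathbb E_T(S_j-S_k)^4\ll(j-k)^2$.

We need to use weights that are not polynomials. Let $\varepsilon_p$ be independent random signs and $f_\tau(p)=f(p)e^{i\varepsilon_p\tau}$. For complex $\tau$ we read $\bar f_\tau$ as $1/f_\tau$. Let $G$ be $\ell$ plus the supremum of $|S_j|$, $|\log P(z)|$ and $|\log P^*(z)|$, evaluated at $f_\tau$, over
$$j\le n,\qquad |\tau|\le\tfrac15,\qquad |\Re z|\le1/\log y,\qquad|\Im z|\le1.$$
At each point of a slightly larger domain these are sums of independent centered terms of size $O(p^{-1/2})$, so their $L^r$ norms are $O(\sqrt{r\ell})$. The mean value inequality on $O(L)$ polydiscs then gives
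$$\|G\|_r\ll\sqrt{r\ell}\qquad(r\ge\ell).\tag{2.3}$$
Hence $\mathbb Ee^{CG}\le L^{O_C(1)}$, and $\mathbb P(G>\ell^2)$ is negligible.

Call a smooth function $Q(f)$ *tame* if, for some constant $C$, the function $Q(f_\tau)$ extends holomorphically to $|\tau|\le1/(CG)$ and is at most $e^{CG}$ there. On such a disc, $e^{S_j}$ and $P(iv)P^*(iv)$, for $|v|\le1$, change by a factor $1+O(1/C)$. This property survives boundedly many operations of forming positive linear combinations, products and real powers. All the weights used below are tame for this reason.

**Lemma 1.** *There is an absolute constant $C_0\ge 10$ and a Fourier multiplier $Q\mapsto Q^\flat$ with the following properties. Each $Q^\flat$ is a polynomial in the $f(p),\overline{f(p)}$ of degree at most $\ell^{C_0-3}$. The norm $\|Q-Q^\flat\|_8$ is negligible, uniformly over tame $Q$ with a given constant.*

The proof is in the appendix. Products of boundedly many such $Q^\flat$ are short.

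The functions $e^{\pm S_j}$ also have explicit approximations, namely their Taylor polynomials of degree $\lfloor\ell^3\rfloor$. The error is negligible in every fixed $L^r$. The relative error is $o(1)$ when $|S_j|\le\ell$, and (2.2) gives $\mathbb P_T(\max_j|S_j|>\ell)\ll\ell^{-10}$.

Let $\Pi^\natural$ be obtained from $\Pi=\Pi_{J,J'}$ by this substitution. For tame $Q$ and constant $c$, (2.2) gives $\mathbb E_T|Q^\flat\Pi^\natural-c|^2=\mathbb E|Q\Pi-c|^2+o(1)$. Therefore, with high $\mathbb P_T$-probability,
$$(\Pi^{-1})^\flat\,\Pi=1+o(1),\qquad\text{and}\qquad |Q^\flat|\,\Pi\le\ell\quad\text{if }|Q|\Pi\le\sqrt\ell\text{ identically}.\tag{2.4}$$

Our arithmetic input is the following formula. For a set $I$ of indices write $z_I=\sum_{i\in I}z_i$.

**Lemma 2.** *Let $d\in\{1,2\}$, let $q$ be short, and let $|z_1|,\dots,|z_{2d}|\le\ell^{-4}$. Then, for an absolute $c>0$,*
$$\mathbb E_T\Big[q\prod_{j\le d}\zeta(s_0+z_j)\prod_{j>d}\zeta(1-s_0-z_j)\Big]=\sum_{|I|=d}\mathcal T_I+O(T^{-c/\ell}),$$
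*where $I\subset\{1,\dots,2d\}$ and*
$$\mathcal T_I=\mathbb E_T\Big[\Big(\frac t{2\pi}\Big)^{z_I-z_1-\dots-z_d}\Big]\,\mathbb E\Big[q\prod_{i\in I}P(z_i)\prod_{k\notin I}P^*(z_k)\Big]\frac1{Z_I}\prod_{i\in I,\,k\notin I}\zeta_y(1+z_i-z_k).$$
*Here $Z_I=1$ if $d=1$, and $Z_I=\zeta_y(2+z_I-z_{I^c})$ if $d=2$. The poles cancel in the sum over $I$.*

**Proof.** It suffices to treat $q=f(h)\overline{f(k)}$. For $|z_j|\le1/L$ the formula is known, with error $O(T^{-1/5})$ and with a holomorphic main term. For $d=2$ it is the theorem of Hughes and Young [HY, Theorem 1.1], with the Euler factors at $p\le y$ written as expectations. For $d=1$ it is the classical twisted second moment, obtained from [Y, Lemma 5] by a contour shift.

Let $\mathcal E(z)$ be the difference of the two sides. For $|z_j|\le\ell^{-3}$ we have $\mathcal E(z)\ll T^{O(1/\ell^2)}$. For the left side this follows from the usual second and fourth moment bounds. On the torus $|z_j|=j\ell^{-3}$ each $\mathcal T_I$ is at most $(hk)^{O(1)}T^{O(1/\ell^3)}$, and the maximum principle applies to their sum.

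Now apply the three circles theorem to $\xi\mapsto\mathcal E(\xi z)$, with radii $\ell^4/L$, $1$ and $\ell$. The inner circle has weight at least $1/\ell$, which gives the result. $\square$

Put $b=\ell^2/L$. A *test function* is a function $g(z)=g(z;f)$, holomorphic on $|\Re z|\le b$, such that $g(z)\exp(e^{\ell^6|\Im z|/2})$ is tame uniformly in $z$. For fixed $\eta>0$ and $T^\eta\le x\le T^{1-\eta}$, define
$$X_x(g)=\frac1{2\pi i}\int_{(0)}\zeta(s_0+z)x^zg^\flat(z)\,dz,$$
$$\langle g_1,g_2\rangle=\frac{c_y}{2\pi}\int_{-1/2}^{1/2}g_1(iv)\overline{g_2(iv)}\,|P(iv)|^2dv,$$
$$\mathcal R(g)=\frac{\ell^{4C_0+3}}{L^3}\sup_{|a|,|a'|\le4/L}\int_{-1/2}^{1/2}|g(a+iv)P(a'+iv)|^4dv .$$

**Theorem 4.** *Let $g_1,g_2$ be test functions, and let $\psi\ge0$ be a fixed polynomial in finitely many values of $B_T$. Up to negligible errors,*
$$\mathbb E_T\big[\psi X_{x_1}(g_1)\overline{X_{x_2}(g_2)}\big]=\mathbb E\big[\psi\,\langle x_1^zg_1,x_2^zg_2\rangle\big],\tag{2.5}$$
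$$\mathbb E_T\big[\psi|X_x(g_1)X_x(g_2)|^2\big]\le\mathbb E\Big[\psi\Big(\langle g_1,g_1\rangle\langle g_2,g_2\rangle+2\langle|g_1|,|g_2|\rangle^2+O\big(\mathcal R(g_1)+\mathcal R(g_2)\big)\Big)\Big].\tag{2.6}$$

**Proof.** We have $\overline{X_x(g)}=\frac1{2\pi i}\int\zeta(1-s_0-z)x^{-z}(g^\flat)^*(z)\,dz$. Write each moment as a $2d$-fold integral over the lines $\Re z_j=-j/L$. The decay of the test functions lets us truncate at $|\Im z_j|=\ell^{-4}/2$, apply Lemma 2, and restore the full lines.

By Lemma 1 and Hölder's inequality we may replace $g^\flat$ by $g$. We may also replace $Z_I=1+O(y^{-1/2})$ by $1$. In the term $I$, the variable $z_j$ then carries a factor $u_j^{z_j}$ if $j\in I$, and $u_j^{-z_j}$ if $j\notin I$. Each $u_j$ has the form $x$ or $t/2\pi x$, so $u_j\gg T^\eta$.

Write $\zeta_y(1+z)=1+\upsilon(z)$ and expand the product. The resulting terms correspond to subgraphs of the complete bipartite graph between $I$ and $I^c$. There are three cases.

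*An isolated vertex $j$.* Move $z_j$ to $\Re z_j=-b$ if $j\in I$, and to $\Re z_j=b$ otherwise. This gains a factor $O(e^{-\eta\ell^2})$, while everything else contributes $L^{O(1)}$. The term is negligible.

*A perfect matching.* For each edge $(i,k)$ with $i\in I$, move $z_i$ to $\Re z_i=-b$. The new integral is negligible. The pole at $z_i=z_k$, of residue $c_y$, is crossed exactly when $i<k$. So each pairing of $\{1,\dots,2d\}$ contributes once, with $I$ the set of smaller members of its pairs.

Move the remaining lines to the imaginary axis. For $d=1$ we obtain (2.5). For $d=2$ the pairing $13|24$ gives the first term of (2.6), and each of the other two is at most $\langle|g_1|,|g_2|\rangle^2$ in modulus.

*A connected graph on four vertices.* We may restrict to $|\Im z_j|\le\frac12$. The prime number theorem gives $\upsilon(z)\ll1/(|z|\log y)$ for $|\Re z|\le3/L$ and $|\Im z|\le1$; see [Te, Chapter III.5]. On our lines, therefore,
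$$\sup|\upsilon|\ll\ell^{C_0},\qquad\int|\upsilon|\,|dz|\ll\ell^{C_0+1}/L.$$
Bound the product of the four vertex factors by the sum of their fourth powers. Integrate along a spanning path, and use the supremum for a fourth edge if there is one. This gives the terms $\mathcal R(g_j)$. $\square$

## 3. Proof of Theorem 3: The Edge Sum

Let $K(z)=\exp(1-\cos z)$. It is even, $K(0)=1$, and $|K(z)|\le\exp(1-\frac12\cosh\Im z)$ for $|\Re z|\le1$. Put $J_0=\lceil6\log\ell\rceil$. For $J_0\le J\le n$ and $|\Re s-\frac12|\le\frac14$, define the smoothed sum and the *edge sum* by
$$\widetilde F_J(s)=\frac1{2\pi i}\int_{(e^{-J})}\zeta(s+w)N^wK(e^Jw)\frac{dw}w,\qquad A_J(s)=F_N(s)-\widetilde F_J(s).$$
For $J\le J'\le n$ let $k_{J,J'}(z)=(K(e^Jz)-K(e^{J'}z))/z$. Then, for $|z_0|\le\frac12e^{-J'}$,
$$N^{z_0}(A_{J'}-A_J)(s_0+z_0)=\frac1{2\pi i}\int_{(0)}\zeta(s_0+z)N^zk_{J,J'}(z-z_0)\,dz.\tag{3.1}$$
The kernel $k(z)=k_{J,J'}(z-z_0)$ is a test function, and
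$$k(iv)\ll\frac{\exp(-e^J|v|)}{|v|+e^{-J'}}.\tag{3.2}$$
Any deterministic $k$ satisfying (3.2) has
$$\mathbb E\big[\Pi_{J,J'}^{-2}\langle k,k\rangle\big]\ll\ell.\tag{3.3}$$
To see this, apply (2.1) with $j=J$ for $|v|\gg e^{-J}$, with $j=J'$ for $|v|\ll e^{-J'}$, and with $e^{-j}\asymp|v|$ in between. Each of these $O(\ell)$ ranges contributes $O(1)$.

**Lemma 3.** *Fix $0<u<u'<1$ and let $J=\lfloor un\rfloor$. With high $\mathbb P_T$-probability, $|A_{J_0}(s_0)|\le\ell^4$, and for some $c>0$*
$$N^zA_J(s_0+z)=A_J(s_0)+O(L^{-c})\qquad\text{uniformly for }z\ll L^{-u'}.\tag{3.4}$$

**Proof.** Let $h=e^{-J_0}$ and $s=s_0+z$ with $|z|\le h/2$. Approximating $\zeta$ by its partial sum of length $T$ [Ti, Theorem 4.11] gives
$$\widetilde F_{J_0}(s)=\sum_{m\le T}m^{-s}\,\Upsilon\big((N/m)^h\big)+O(T^{-1/4}),$$
where $\Upsilon(x)=\frac1{2\pi i}\int_{(1)}x^wK(w)\frac{dw}w=1_{x\ge1}+O(\min(x,1/x))$. The mean value theorem for Dirichlet polynomials now yields
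$$\mathbb E_T|N^zA_{J_0}(s_0+z)|^2\ll\sum_m\frac1m\min\Big(\frac mN,\frac Nm\Big)^h\ll\ell^6.$$
This proves the first assertion.

By (3.1), (2.5) and (3.3), the function $(\Pi_{J_0,J}^{-1})^\flat N^z(A_J-A_{J_0})(s_0+z)$ has mean square $O(\ell)$ for $|z|\le\frac12e^{-J}$. The mean value inequality and (2.4) show that, with high probability,
$$|N^zA_J(s_0+z)|\le\ell^{4}(1+\Pi_{J_0,J})=L^{o(1)}\qquad(|z|\le\tfrac14e^{-J}).$$
Cauchy's estimate gives (3.4). $\square$

The next lemma concerns only the model. It will show that $\langle k,k\rangle$ is not dominated by a few large values of $P$.

**Lemma 4.** *Fix $0<u<u'<1$. Let $J=\lfloor un\rfloor$, $J'=\lfloor u'n\rfloor$, $\Pi=\Pi_{J,J'}$, and*
$$\mathcal A=\{v:e^{-J'}<|v|\le e^{-J}\},\qquad V_\beta=\frac1{c_y}\int_{\mathcal A}\Big(\frac{c_y|P(iv)|}{|v|}\Big)^{2\beta}dv .$$
*For fixed $1<\beta<2$, with high $\mathbb P$-probability, $V_1\ge\ell^{-3/5}\Pi^2$ and $V_\beta\le\ell^{-7/5}\Pi^{2\beta}$.*

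**Proof.** We use three known results.

* Kahane's inequality [K]. If the covariance of a centered Gaussian field $X$ is increased pointwise, then $\mathbb E\,\phi(\int e^{X-\mathbb EX^2/2})$ does not decrease for convex $\phi$.
* Critical chaos [DRSV1, DRSV2]. Let $X_m$ have covariance $\int_1^{e^m}\gamma(\xi(x-x'))\,d\xi/\xi$, with $\gamma$ smooth, compactly supported, nonnegative, positive definite and $\gamma(0)=1$. Over any bounded open interval, $\sqrt m\int e^{\sqrt2X_m-m}dx$ converges in probability to an almost surely positive limit.
* Hu and Shi [HS, Theorem 1.6]. For the binary branching random walk $\mathcal V$ with Gaussian steps of mean and variance $2\log2$, one has $\mathbb E(\sum_{|x|=d}e^{-\beta\mathcal V(x)})^{1/2}=d^{-3\beta/4+o(1)}$.

*Reduction to Gaussians.* Put $j_0=\lfloor\log\log\ell\rfloor$. The prime powers $p^r$ with $r\ge2$ contribute $O_{\mathbb P}(1)$ to $\log|P(iv)|$, uniformly for $|v|\le1$, by Sobolev's inequality. On $\mathcal A$, the primes $p\le y_{j_0}$ contribute $S_{j_0}+o(1)$. So, up to factors bounded above and below in probability, $V_\beta/\Pi^{2\beta}$ is unchanged if we replace $\log|P(iv)|$ by
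$$\Gamma(v)=\Re\sum_{y_{j_0}<p\le y}f(p)p^{-\frac12-iv}$$
and drop the primes $p\le y_{j_0}$ from each $S_j$. This applies to $\beta=1$ as well.

The derivatives of $\log V_\beta-2\beta\log\Pi$ of order $r\le3$ in $f(p)\in\mathbb C$ are then $O(p^{-r/2})$ everywhere. By Lindeberg's replacement argument we may take the $f(p)$ to be standard complex Gaussians. The expectation of a smooth cutoff function of this quantity changes by $O(\sum_{p>y_{j_0}}p^{-3/2})=o(1)$.

*Separating the walk.* Let $\Delta_k=S_k-S_{k-1}$. Gaussian projection gives $\Gamma(v)=\sum_kc_k(v)\Delta_k+\Gamma'(v)$, with $\Gamma'$ independent of the walk. Here $c_k(v)$ is the mean of $\cos(v\log p)$ over $y_{k-1}<p\le y_k$, with weights $1/p$.

For $e^{-j-1}<|v|\le e^{-j}$, the prime number theorem gives $c_k(v)=1_{k\le j}+O(e^{-|k-j|})$. Also $\max|\Delta_k|\ll\sqrt{\log\ell}$ with high probability. Hence
$$\Gamma(v)=S_j+\Gamma'(v)+O(\sqrt{\log\ell}).$$
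Put $m=n-j$, so that $m\asymp\ell$. For $x,x'\in(e^{-1},1]$ and either fixed sign,
$$\operatorname{Cov}\big(\Gamma'(\pm e^{-j}x),\Gamma'(\pm e^{-j}x')\big)=\tfrac12\min\big(m,\log|x-x'|^{-1}\big)+O(1).$$
With high probability we therefore have
$$V_\beta=\ell^{o(1)}\sum_{J\le j<J'}\sum_\pm e^{2\beta S_j}\mathcal M_j^\pm(\beta),\qquad \mathcal M_j^\pm(\beta)=e^m\int_{1/e}^1e^{2\beta(\Gamma'(\pm e^{-j}x)-m)}dx .$$

*Comparison.* A bounded discrepancy between covariances can be absorbed by adding an independent Gaussian constant to one of the fields. Kahane's inequality with $\phi(x)=\exp(-m^{0.55}x)$, and the result on critical chaos, show that $\mathbb P(\mathcal M_j^+(1)<m^{-0.55})\to0$ uniformly in $j$.

Next, the covariance of $2\Gamma'$ dominates, up to $O(1)$, that of the branching random walk on dyadic intervals of depth $\lfloor m/\log2\rfloor$. Taking $\phi(x)=-\sqrt x$ gives $\mathbb E\,\mathcal M_j^\pm(\beta)^{1/2}\le\ell^{-3/4}$ for large $T$.

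Condition on the walk. Subadditivity of the square root, the inequality $\sum e^{\beta S_j}\le\Pi^\beta$, and Markov's inequality give the upper bound for $V_\beta$.

For the lower bound, keep the single $j<J'$ at which $S_j$ is largest. It remains to see that $\Pi=O_{\mathbb P}(e^{\max S_j})$. The maximum of a Gaussian walk of $r$ steps is at most $x\ge0$ with probability $O((1+x)/\sqrt{r+1})$. Applying this on both sides of each $j$ gives
$$\mathbb E\sum_{j=J}^{J'}e^{S_j-\max S}\ll\sum_{j=J}^{J'}(j-J+1)^{-1/2}(J'-j+1)^{-1/2}\ll1.\qquad\square$$

**Lemma 5.** *For fixed $0<u<1$,*
$$\lambda^{-1}\log|A_{\lfloor un\rfloor}(s_0)|-\max_{[0,u]}B_T\to0\qquad\text{in }\mathbb P_T\text{-probability}.$$

**Proof.** Fix a large integer $R$. Let $u_i=iu/R$, and for $1\le i\le R$ put
$$J_i=\lfloor u_in\rfloor,\qquad Y_i=A_{J_i}(s_0)-A_{J_{i-1}}(s_0).$$
By (2.4), (2.5) and (3.3), with high probability
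$$|Y_i|\le\ell\,\Pi_{J_{i-1},J_i}.\tag{3.5}$$

*Step 1: normalizing the blocks.* Let $i\ge2$. Use the notation of Lemma 4 with $(J,J')=(J_{i-1},J_i)$, and let $k=k_{J,J'}$. Note that $|k(iv)|\asymp1/|v|$ on $\mathcal A$. Define
$$U=\langle k,k\rangle+\frac{\Pi^2}\ell,\qquad \mu(v)=\frac{c_y|k(iv)P(iv)|^2}{2\pi U}\quad(|v|\le\tfrac12),$$
$$\omega(v)=1_{\mathcal A}(v)\Big(1+\ell^{2C_0}\frac{c_y^2|P(iv)|^2}{v^2U}\Big)^{-1},\qquad\widetilde\omega(z)=\frac1{b\sqrt\pi}\int\omega(v)e^{(z-iv)^2/b^2}dv .$$
Then $g_i=U^{-1/2}k\,\widetilde\omega$ is a test function, and $0\le\widetilde\omega(iv)\le1$.

The total mass of $\mu$ is at most $1$, and it tends to $1$ in probability by Lemma 4. Let $\mathcal A'=\{e^{1-J'}<|v|\le e^{-1-J}\}$. By (2.1), the mass outside $\mathcal A'$ is $O_{\mathbb P}(\ell(e^{2S_J}+e^{2S_{J'}})/\Pi^2)$. This tends to $0$, since Brownian motion almost surely does not attain its maximum at an endpoint.

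Take $\beta=1+1/(20C_0)$ and use $x/(1+x)\le x^{\beta-1}$. By Lemma 4, with high probability,
$$\int_{\mathcal A}\mu(1-\omega)\,dv\ll\ell^{1/10}V_\beta U^{-\beta}\ll\ell^{-1/2}.$$

On the event $G\le\ell^2$, Cauchy's estimate shows that $P$ changes by a factor $1+o(1)$ over distances $O(\ell^4/L)$ near $i\mathcal A$. The Gaussian in $\widetilde\omega$ has negligible mass beyond distance $\ell^4/L$. Thus $\widetilde\omega(iv)=\omega(v)+o(1)$ on $\mathcal A'$. Since different blocks have disjoint sets $\mathcal A$, we obtain, in $\mathbb P$-probability,
$$\langle g_i,g_i\rangle\to1,\qquad\langle U^{-1/2}k-g_i,\,U^{-1/2}k-g_i\rangle\to0,\qquad\langle|g_i|,|g_{i'}|\rangle\to0\quad(i\ne i').\tag{3.6}$$
All three quantities are bounded by $1$.

On the same event, consider $|g_i(a+iv)P(a'+iv)|^2$ with $|a|,|a'|\le4/L$. It is $O(\ell^{-2C_0}c_y^{-2})$ by the choice of $\omega$, and its integral is $O(c_y^{-1})$ by the choice of $U$. Hence $\mathcal R(g_i)\ll\ell^{3-C_0}$. The event $G>\ell^2$ contributes negligibly to the moments of $\mathcal R(g_i)$, by (2.3).

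Put $\xi_i=X_N(g_i)$. By Theorem 4 and (3.6), for each real polynomial $\psi$ in finitely many values of $B_T$,
$$\mathbb E_T[\psi^2|\xi_i|^2]=\mathbb E\psi^2+o(1),\qquad\mathbb E_T[\psi^2|\xi_i\xi_{i'}|^2]\le(1+2\delta_{ii'})\,\mathbb E\psi^2+o(1),\tag{3.7}$$
and
$$\mathbb E_T\big|(U^{-1/2})^\flat Y_i-\xi_i\big|^2\to0.\tag{3.8}$$

*Step 2: passing to a limit.* Take any subsequence along which $B_T$, the $\xi_i$, and the variables $\lambda^{-1}\log|A_{J_i}(s_0)|$ and $\lambda^{-1}\log|Y_i|$ converge jointly in law. The last two families take values in $[-\infty,\infty]$. Call the limits $B,\xi_i,a_i,c_i$, and put $m_i=\max_{[u_{i-1},u_i]}B$.

By Lemma 3 and (3.5), $a_0\le0$ and $c_i\le m_i$. By (3.8) and (2.4), $c_i=m_i$ almost surely on $\{\xi_i\ne0\}$. The triangle inequality gives
$$a_i\le\max(a_{i-1},c_i),\quad\text{with equality if }a_{i-1}\ne c_i.\tag{3.9}$$
In particular $a_R\le M_u:=\max_{[0,u]}B$.

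The relations (3.7) pass to the limit, the first by uniform integrability and the second by Fatou's lemma. They show that the finite-dimensional laws of $B$, weighted by $|\xi_i|^2$ or $|\xi_i\xi_{i'}|^2$, have Gaussian tails. Polynomials are therefore dense in $L^2$ of the sum of these laws and the unweighted law. It follows that
$$\mathbb E\big[|\xi_i|^2\,\big|\,B\big]=1,\qquad\mathbb E\big[|\xi_i\xi_{i'}|^2\,\big|\,B\big]\le1+2\delta_{ii'}.$$
Let $\mathcal I$ be any set of $r$ indices $i\ge2$, chosen as a measurable function of $B$. Cauchy–Schwarz applied to $\sum_{i\in\mathcal I}|\xi_i|^2$ gives
$$\mathbb P(\xi_i=0\text{ for all }i\in\mathcal I\mid B)\le\frac2{r+2}.\tag{3.10}$$

*Step 3: $a_{i-1}\ne m_i$ almost surely, for $i\ge2$.* Fix $u'\in(u_{i-1},u_i)$ and an integer $r$. Consider the points $t+jL^{-u'}$, for $1\le j\le r$. Each has asymptotically the law of $t$, in total variation. By (3.4), all of them give the same limiting value $a_{i-1}$.

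The walks at these points converge jointly to Brownian motions that agree up to time $u'$ and have independent increments afterwards. This follows from (2.2) and the estimate
$$\sum_{p\le y_k}\frac{\cos(jL^{-u'}\log p)}p=\min(k,u'\ell)+O_r(1).$$
Their maxima over $[u',u_i]$ are almost surely distinct, so at most one of them equals $a_{i-1}$. Hence $\mathbb P(a_{i-1}=\max_{[u',u_i]}B)\le1/r$. Let $r\to\infty$, and then let $u'\downarrow u_{i-1}$.

*Step 4: records.* Fix $\epsilon>0$. Call $i\ge2$ a *record* if $m_i>M_u-\epsilon$ and $m_i>m_{i'}$ for all $i'>i$. Suppose that $\xi_i\ne0$ for some record $i$. Then $c_i=m_i\ne a_{i-1}$, so $a_i\ge m_i$ by (3.9). Every later $c_{i'}$ is smaller than $m_i$. Therefore $a_R=a_i>M_u-\epsilon$.

The function $v\mapsto\max_{[v,u]}B$ is continuous and decreases from $M_u$ to $B(u)<M_u$. Each distinct value above $M_u-\epsilon$ that it takes at $u_1,\dots,u_{R-1}$ gives a record. So the number of records tends to infinity almost surely as $R\to\infty$. By (3.10),
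$$\mathbb P(a_R\le M_u-\epsilon)\le\frac2{r+2}+\mathbb P(\text{there are fewer than }r\text{ records}).$$
The right side does not depend on the subsequence, and $J_R=\lfloor un\rfloor$ does not depend on $R$. Let $R\to\infty$ and then $r\to\infty$. $\square$

We now give the local form of Theorem 3. Say that a function $F$ has the (random) *profile* $\Psi$ if
$$\lambda^{-1}\log|F(s_0+\lambda w/L)|-\Psi(\Re w)$$
tends to $0$ in $\mathbb P_T$-probability for each fixed $w\in\mathbb C$, and its positive part does so uniformly on compact sets. Put $M_T=\max_{[0,\alpha]}B_T$.

**Lemma 6.** *The functions $\zeta$ and $\zeta_N-\zeta$ have the respective profiles*
$$\Psi_1(a)=B_T(1)+\max(0,-a),\qquad\Psi_2(a)=M_T+\max(-\theta a,-(1-\theta)a).$$

**Proof.** *The function $\zeta$.* By the functional equation it suffices to treat $\Re z\ge0$, with $|z|\le\ell/L$. Let $q$ be the Taylor polynomial for $e^{-S_n}$, and apply Lemma 2 to $|q|^2$ with $d=1$, $z_1=z$ and $z_2=-\bar z$. This gives
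$$\mathbb E_T|q\,\zeta(s_0+z)|^2\ll\ell^{C_0}.$$
If $|z_1-z_2|<1/L$, we bound the main term by its maximum on the circle $|z_1-z_2|=1/L$. The mean value inequality on $O(\ell^2)$ discs of radius $1/L$ now proves the uniform upper bound.

Let $\Lambda=\log|\zeta(s_0+z)|-S_n$. The same mean square bound gives $\mathbb E_T\Lambda^+\ll\log\ell$. Here the event $|S_n|>\ell$ is handled by $\mathbb E_T(\Lambda^+)^2\ll\ell^2$. Littlewood's lemma [Ti, §9.9] and (2.2) give $\mathbb E_T\Lambda\ge-o(1)$. Hence $\mathbb E_T|\Lambda|\ll\log\ell=o(\lambda)$.

*The function $\zeta_N-\zeta$.* Fix $0<u<\alpha$ and put
$$J=\lfloor un\rfloor,\qquad J'=\min(n,\lceil\log H\rceil),\qquad N_t=\frac t{2\pi N},\qquad W(z)=\max\big(N^{-\Re z},N_T^{-\Re z}\big).$$
Then $J'/n\to\alpha$. With $s=s_0+z$ and $|z|\le\ell/L$, write
$$\zeta_N(s)-\zeta(s)=A_J(s)+\chi(s)A_J(1-s)+E(s),\qquad E(s)=\widetilde F_J(s)+\chi(s)\widetilde F_J(1-s)-\zeta(s).$$
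Move the contour in $\widetilde F_J(s)$ past $w=0$, and change $w$ to $-w$ in $\widetilde F_J(1-s)$. The functional equation and Stirling's formula give
$$E(s)=\frac1{2\pi i}\int_{(-\Re z)}\zeta(s+w)K(e^Jw)\Big(\int_{N_t}^Nx^w\frac{dx}x\Big)dw+O(T^{-1/2}).$$

Split the inner integral at $N_T$. For $w=iv-z$,
$$\Big|\int_{N_T}^Nx^w\frac{dx}x\Big|\le W(z)\min\Big(H,\frac2{|v-\Im z|}\Big)\ll\frac{\ell^{C_0}W(z)}{|v|+e^{-J'}}.$$
For this part, integrate (2.5) over $x_1,x_2$ and use (3.3). For the other part, apply (2.5) and (3.3) to each $x\in[N_T,2N_T]$ separately. We find
$$\mathbb E_T\big|(\Pi_{J,J'}^{-1})^\flat E(s)\big|^2\ll\ell^{O(1)}W(z)^2.$$
Covering by discs again, we have $|E(s)|\le\ell^{O(1)}W(z)\Pi_{J,J'}$ for all $|z|\le\ell/2L$, with high probability.

Consider the event $\max_{[0,u]}B_T>\max_{[u,\alpha]}B_T+\delta$. Its limiting probability is arbitrarily close to $1$ when $u$ is near $\alpha$ and $\delta>0$ is small. Put $A=A_J(s_0)$ and $e^{i\varphi}=\chi(s_0)\bar A/A$. On this event, apart from probability $o(1)$, Lemmas 3 and 5 give $\lambda^{-1}\log|A|=M_T+o(1)$ and
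$$(\zeta_N-\zeta)(s_0+z)=A\big(N^{-z}+e^{i\varphi}N_t^{-z}+o(W(z))\big)\qquad(|z|\le\ell/2L).\tag{3.11}$$
This proves the uniform upper bound.

It remains to exclude cancellation between the two terms at a fixed point. By (3.4) and Lemma 5, replacing $t$ by $t+c/H$ changes $\varphi$ by $\pm c+o(1)$, with high probability, for each fixed $c$. The sign is that of $\log(2\pi N^2/T)$. So every limit law of $e^{i\varphi}$ is invariant under rotation, and hence uniform.

The ratio of the two terms in (3.11) has argument $\varphi+\Im z\,\log(N/N_T)+o(1)$. Their sum is therefore $\gg\epsilon W(z)$ outside an event of probability $O(\epsilon)+o(1)$. $\square$

Theorem 3 follows by taking $w=0$ and letting $\Phi$ approach the indicator function of $[1,2]$. $\square$

## 4. Distribution of Zeros

Let $\vartheta=\min(\theta,1-\theta)$. For real $D$ define the probability measure
$$\nu_D=\begin{cases}\delta_0,&D\le0,\\(1-2\vartheta)\delta_0+\vartheta\,\delta_{D/\vartheta}+\vartheta\,\delta_{-D/\vartheta},&D>0.\end{cases}$$

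**Theorem 5.** *The number of zeros $\rho$ of $\zeta_N$ with $T<\Im\rho\le2T$ is asymptotic to $TL/2\pi$. The empirical distribution of the numbers $(\Re\rho-\frac12)L/\lambda$ converges weakly to $\nu=\mathbb E\,\nu_{M-B(1)}$.*

**Proof.** Write $s=\sigma+it$. For $t\asymp T$ we have $|\chi(s)|\ll(t/2\pi)^{1/2-\sigma}$, uniformly in $\sigma\ge\frac12$. This follows from Stirling's formula and $\chi(s+2)=-4\pi^2\chi(s)/(s(s+1))$. Since $\theta<1$, there is a constant $\sigma_1$ such that $|\zeta_N(s)-1|\le\frac34$ for $\sigma\ge\sigma_1$. Also $\zeta_N(s)\ll T^{O(1)}$ in bounded strips. The proof of the Riemann–von Mangoldt formula [Ti, §§9.3–9.4] therefore applies, and gives the count.

The atom-free law of $M-B(1)$ ensures that the two profiles in Lemma 6 almost surely differ in the limit, at each fixed $a$. So $\zeta_N$ has the profile $\Psi=\max(\Psi_1,\Psi_2)$.

Put $D_T=M_T-B_T(1)$. If $D_T\le0$, the slopes of $\Psi$ are $-1$ and $0$, with a break at $0$. If $D_T>0$, they are $-1,\ \vartheta-1,\ -\vartheta,\ 0$, with breaks at $-D_T/\vartheta,\ 0,\ D_T/\vartheta$. Thus $\Psi''=\nu_{D_T}$.

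The functions $\lambda^{-1}\log|\zeta_N(s_0+\lambda w/L)|$ are subharmonic in $w$ and locally bounded above in probability. By Fubini's theorem their difference from $\Psi(\Re w)$ tends to zero locally in measure, in probability. A locally bounded-above sequence of subharmonic functions either tends to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [Hö, Theorem 4.1.9]. Hence the convergence holds in $L^1_{\rm loc}$, in probability.

Taking Laplacians, for continuous compactly supported $\phi$ we get
$$\frac{2\pi}\lambda\sum_\rho\phi\Big(\frac{(\rho-s_0)L}\lambda\Big)-\iint\phi(a+iv)\,d\nu_{D_T}(a)\,dv\to0\quad\text{in probability}.\tag{4.1}$$

Take $\phi(a+iv)=\phi_1(a)\phi_2(v)$, with $\phi_1,\phi_2\ge0$ and $\int\phi_2=1$. Averaging over $t$ and applying Fatou's lemma gives
$$\|\Phi\|_\infty\liminf_{T\to\infty}\frac{2\pi}{TL}\sum_{T<\Im\rho\le2T}\phi_1\Big(\frac{(\Re\rho-\frac12)L}\lambda\Big)\ge\int\phi_1\,d\nu .$$
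We may take $\|\Phi\|_\infty$ arbitrarily close to $1$. So every vague limit of the empirical distributions dominates $\nu$. It has mass at most $1$, and therefore equals $\nu$. $\square$

By Lévy's theorem, $M-B(1)$ has the law of $\sqrt\alpha\,|G_1|-\sqrt{1-\alpha}\,G_2$, where $G_1,G_2$ are independent standard normal variables. Rotation invariance gives
$$\mathbb P(M<B(1))=\frac1\pi\arccos\sqrt\alpha,\qquad\nu(\{0\})=1-2\vartheta+\frac{2\vartheta}\pi\arccos\sqrt\alpha.\tag{4.2}$$
Since $\{0\}$ is closed, Theorem 5 gives $\limsup\varrho(N,T)\le\nu(\{0\})$.

**Proof of Theorem 1.** Here $\alpha=1$, so the upper bound is $|1-2\theta|$ by (4.2).

For the lower bound, note that $M>B(1)$ almost surely. By Lemma 6 and (3.11), outside an event of arbitrarily small probability,
$$\zeta_N(s_0+z)=AN^{-z}\big(1+e^{i\varphi}(N/N_t)^z+o(1)\big)\qquad(|\Re z|\le1/L,\ |\Im z|\le\lambda/L).$$
The zeros of $1+e^{i\varphi}(N/N_t)^z$ are simple and purely imaginary. Their spacing is asymptotic to $2\pi/(|1-2\theta|L)$. By Rouché's theorem, $\zeta_N$ has exactly one zero in each disc of radius $1/L$ about one of them that lies in this rectangle. By symmetry that zero is on the critical line.

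Thus $\zeta_N$ has at least $(|1-2\theta|-o(1))\lambda/2\pi$ simple critical zeros with $t<\Im\rho<t+\lambda/L$. Averaging over $t$ gives the lower bound. $\square$

**Proof of Theorem 2.** Part (1) and the upper bound in part (2) follow from Theorem 5 and (4.2).

For the lower bound, fix $0<\epsilon<1$ and $\delta>0$, and consider the zeros of $\zeta$ with $t<\Im\rho<t+\lambda/L$. Lemma 6, and the analogue of (4.1) for $\zeta$, give the following with high probability:

* there are at least $(1-o(1))\lambda/2\pi$ such zeros;
* $\log|\zeta|\le S_n+o(\lambda)$ within distance $1/L$ of this segment of the critical line;
* $\log|\zeta|\ge S_n-o(\lambda)$ on the segment, outside a subset of length $o(\lambda/L)$.

The discs of radius $\epsilon/2L$ about the $\epsilon$-isolated zeros are disjoint. So all but $o(\lambda)$ of them contain a point where the last inequality holds.

Let $\rho$ be the center of such a disc. The function $\log|\zeta(s)/(L(s-\rho))|$ is harmonic for $|s-\rho|<\epsilon/L$, and it is at most $S_n+o(\lambda)$ there by the maximum principle. Harnack's inequality then gives $\log|\zeta(s)|\ge S_n-o(\lambda)$ on the circle $|s-\rho|=\epsilon/2L$.

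If $D_T<-\delta$, Lemma 6 shows that $|\zeta_N-\zeta|<|\zeta|$ on this circle. Then $\zeta_N$ has exactly one zero inside, and by symmetry it is on the critical line.

The expected number of zeros of $\zeta$ in the window that are not $\epsilon$-isolated is at most $\|\Phi\|_\infty(1-\kappa_\epsilon+o(1))\lambda/2\pi$. Averaging over $t$ and letting $\|\Phi\|_\infty\to1$, we obtain
$$\liminf\varrho(N,T)\ge\mathbb P(M-B(1)<-\delta)-(1-\kappa_\epsilon).$$
Let $\delta,\epsilon\to0$ and use (4.2). $\square$

## 5. Concluding Remarks

When $\theta=\frac12$ and $\alpha<1$, we have determined the limit of $\varrho(N,T)$ only under the hypothesis $\kappa=1$. The zeros in question come from stretches where $\zeta$ dominates $\zeta_N-\zeta$, so some information about the zeros of $\zeta$ appears unavoidable. Theorems 1, 3 and 5, and both parts of Theorem 2 as stated, use no unproved hypothesis.

We have not treated $\alpha=0$, which includes the choice $N=\sqrt{T/2\pi}$. Formula (4.2) suggests that exactly half of the zeros are then on the critical line. Our lower bound for the edge sum uses a number of scales proportional to $\log\log T$, and this many are not available in that case.

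## 6. Appendix: Polynomial Approximation

We prove Lemma 1. The combination of the complex-time heat semigroup with a conformal map follows an idea of Eskenazis and Ivanisvili [EI].

Write $f(p)=e^{i\theta_p}$ and $\mathcal N=-\sum_p\partial^2/\partial\theta_p^2$. The character $e^{ik\cdot\theta}$ has eigenvalue $|k|^2$, an integer at least as large as its degree. Put $m=\lceil\ell\rceil$ and $\delta=\ell^{-5}$.

Averaging over the signs gives $\mathbb E(k\cdot\varepsilon)^{4m}\ge|k|^{4m}$. So Parseval's identity, Cauchy's estimate and (2.3) give, for tame $Q$,
$$\|\mathcal N^mQ\|_2\le\big\|\partial_\tau^{2m}Q(f_\tau)|_{\tau=0}\big\|_2\le(2m)!\,\big\|(CG)^{2m}e^{CG}\big\|_2\le O(\ell^4)^mL^{O(1)}.$$
Hence $(1-e^{-\delta\mathcal N})^mQ$ has $L^2$ norm at most $O(1/\ell)^mL^{O(1)}$, which is negligible. Its $L^{16}$ norm is at most $2^m\|Q\|_{16}\le L^{O(1)}$. By interpolation its $L^8$ norm is negligible. It therefore suffices to approximate
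$$Q-(1-e^{-\delta\mathcal N})^mQ=\sum_{j=1}^m(-1)^{j-1}\binom mje^{-j\delta\mathcal N}Q.\tag{6.1}$$

By Stein's theorem on symmetric Markov semigroups [St, Chapter III, Theorem 1], $e^{-z\mathcal N}$ is bounded on $L^8$ by an absolute constant for $|\arg z|\le\pi/10$. The corresponding values $e^{-z}$, together with $0$, cover a disc about $0$ and a thin sector of radius $1$ with vertex $1$ that contains $[0,1)$. For a small absolute $a>0$, they therefore cover the image of the unit disc under
$$\phi(w)=1-(1-w)^a.$$

The function $w\mapsto\phi(w)^{\mathcal N}Q$ is holomorphic on the unit disc, with $L^8$ norm $O(\|Q\|_8)$. Its Taylor coefficients obey the same bound. Since $\phi(0)=0$, the coefficient of $w^r$ is a polynomial of degree at most $r$.

Write $e^{-j\delta}=\phi(w_j)$, so that $0<w_j\le1-(\delta/2)^{1/a}$. Define $Q^\flat$ by replacing each term of (6.1) by this Taylor series at $w_j$, truncated at degree $\ell^{5/a+3}$. This is a Fourier multiplier, and the total error in $L^8$ is
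$$\ll2^m\ell^{O(1)}e^{-c\ell^3}\|Q\|_8,$$
which is negligible. The estimates are uniform for $y\le T$, so we may take $C_0=5/a+6$. $\square$
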